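\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\TC}{\mathsf{TC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\intg}{\mathrm{int}}
\newcommand{\round}{\mathrm{round}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}

\title{Guess, Count, Check: A Short Proof that\\
Log-Precision Transformers Are in Uniform $\TC^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transformers whose values have $O(\log n)$ bits on inputs of length $n$ can be
simulated by logspace-uniform threshold circuits of constant depth
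\citep{ms23a}. We give a short proof of this theorem that relies on no earlier
result about circuits. Existing proofs build a circuit for each operation of the
transformer and import a circuit for adding many long integers. We need neither.
Our circuit tries all polynomially many outcomes of a layer at once and
\textbf{checks} each one by counting modulo a single number. It simulates $d$
layers in depth $3d+3$. The original bound is $3+(9+2d_\oplus)d$, where
$d_\oplus$ is the depth of a circuit for iterated floating-point addition.
\end{abstract}

\section{Introduction}

Many claims about what a transformer \citep{vaswani17} cannot compute in one
forward pass rest on a simulation by shallow circuits. \citet{hao22} placed
hard-attention transformers in $\AC^0$, and \citet{mss22} placed
saturated-attention transformers over floats in non-uniform $\TC^0$.
\citet{ms23a} then allowed arbitrary attention and obtained a uniform bound:
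logarithmic precision and space suffice for a simulation in logspace-uniform
$\TC^0$. \citet{strobl23} adapted their argument to average-hard attention. For
concrete architectures, \citet{ms23b} tightened the uniformity to logarithmic
time, and \citet{chiang25} raised the precision to polynomial.

These proofs share a plan, which is also the one described in the survey of
\citet{ks26}: implement each operation by a subcircuit, then connect the
subcircuits. The hard operation is the sum in attention. A float with
$O(\log n)$ bits can have a polynomially large exponent, and large terms can
cancel, so the sum is handed to a known circuit for adding polynomially long
integers. This raises a question: \emph{Does the simulation have to carry out
the transformer's arithmetic at all?}

\paragraph{Checking a Layer.}
We show that it does not. At one position, a layer is determined by its query
and a constant number of rounded sums, which together take $O(\log n)$ bits. We
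can therefore try every guess for them in parallel. A guess is correct exactly
when a constant number of linear inequalities hold, and an elementary lemma
decides each inequality from residues modulo $3n+7$. \textbf{One transformer
layer then costs three levels of threshold gates}: count, check, and collect.

\paragraph{Origins of the Ideas.}
Enumerating all values of $O(\log n)$ bits is the lookup-table idea of
\citet{hao22}, which \citet{ms23a} apply to individual operations. We apply it
to the outcome of a whole layer. Indicator variables and case distinctions on
the query are familiar from logical translations of fixed-precision
transformers \citep[e.g.,][]{henry26}. Our test for inequalities comes from the
simulation of large threshold weights by small ones \citep{sb91,ghr92,gk98}.
Its closest relative is the argument of \citet{hofmeister96}, refined by
\citet{am05}, which truncates the weights at every scale and tests the truncated
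sums modulo many primes. \citet{mt98} also showed that one level of majority
gates suffices for iterated addition. Lemma~\ref{lem:sign} is a single-modulus
variant of Hofmeister's argument, and we claim no novelty for its idea. Our
contribution is the resulting proof for transformers.

\paragraph{Roadmap.}
\S\ref{sec:implications} compares the new proof with the original.
\S\ref{sec:circuits} and \S\ref{sec:transformers} fix definitions.
\S\ref{sec:nonuniform} builds the circuit, and \S\ref{sec:uniform} shows that it
can be printed in logarithmic space.

\section{Implications of the New Proof}
\label{sec:implications}

\paragraph{What Is No Longer Needed.}
We recover Theorems~1 and~2 of \citet{ms23a} in the same model and with smaller
depth, so the consequences they draw are unchanged. Three parts of their proof
drop out.
\begin{itemize}
\item \textbf{The adder.} They expand floats into long integers, cite a uniform
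circuit for iterated addition, and convert the result back to a float.
Lemma~\ref{lem:sign}, proved below in two paragraphs, replaces all of this. No
carry, leading bit, or long sum is ever computed.
\item \textbf{The pipeline.} They chain five subcircuits per layer, for scores,
normalization, scaling, summation, and activation. Here similarity, division,
multiplication, and activation only determine the wiring.
\item \textbf{The address bookkeeping.} They pad subcircuits and track their
offsets through an induction. Here each gate has a short name, which serves as
its address.
\end{itemize}

\paragraph{Limits of the Argument.}
We use the fact that the number of heads and the dimension are fixed, and the
degree of our polynomial size bound grows with both. We do not recover the
logtime uniformity or polynomial precision that \citet{ms23b} and
\citet{chiang25} obtain for their more specific models.

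\section{Threshold Circuits}
\label{sec:circuits}

A \emph{threshold gate} tests whether the number of its input wires carrying $1$
is at least, or at most, a given integer. AND, OR, and NOT are special cases.
Several wires may join the same two gates.\footnote{To avoid parallel wires, make
polynomially many copies of each state gate in \S\ref{sec:nonuniform}. A gate
whose threshold is negative or exceeds its fan-in is constant, and can be written
as $x\wedge\neg x$ or $x\vee\neg x$ for an input bit $x$. Such gates occur only at
level $3$ and above, so this adds no depth.} The \emph{depth} of a circuit is the
length of its longest path.

A circuit is \emph{serialized} by listing its nodes in topological order, inputs
first and outputs last. For each gate we give its direction, its threshold, and
the positions of its arguments, with numbers in unary.

\begin{definition}
A circuit family $(C_n)$ is \emph{logspace-uniform} if a Turing machine with
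$O(\log n)$ work space prints a serialization of $C_n$ on input $1^n$. Uniform
$\TC^0$ consists of the functions computed by such families of threshold
circuits with constant depth and polynomial size.
\end{definition}

\section{Transformers with Bounded Precision}
\label{sec:transformers}

We use the model of \citet{ms23a}. The precision $p=O(\log n)$ is an even integer
$p\ge4$, computable from $1^n$ in logarithmic space.

\subsection{Floats and Their Sums}

A \emph{float} is a $p$-bit pair $\langle m,e\rangle$ of signed integers,
representing $m2^e$. Let $E<2^{p/2}$ be the largest magnitude allowed for $m$ and
$e$, so $E$ is polynomial in $n$. Floats are added by rescaling them to integers,
summing exactly, and rounding:
\[
\intg(\langle m,e\rangle)=m2^{e+E},\qquad
\bigoplus_{j=1}^n x_j=\round\Bigl(\sum_{j=1}^n\intg(x_j)\Bigr).
\]
Rounding keeps the sign $\sigma$ and the leading $q=p/2-1$ bits $m$ of an integer,
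and discards its remaining $e$ bits. It thus partitions $\mathbb Z$ into
\emph{bins}
\begin{equation}\label{eq:bin}
B(\sigma,m,e)=\{z\in\mathbb Z: m2^e\le\sigma z\le(m+1)2^e-1\},
\end{equation}
where $\sigma=\pm1$, $e\ge0$, and $0\le m<2^q$, subject to $m\ge2^{q-1}$ if $e>0$
and $\sigma=+1$ if $m=0$. Every integer in $B=B(\sigma,m,e)$ rounds to the same
float $\round(B)$. This float is $\langle\sigma m,e-E\rangle$, or a fixed overflow
value if $e>2E$ (see Appendix~\ref{app:floats}).

Since $|\intg(x)|\le2^{3E}$, a sum of $n$ floats lands in a bin with $e\le n+3E$.
We consider only these bins. Each is named by $O(\log n)$ bits.

\subsection{Layers}

Let $V$ be the set of vectors of $D$ floats, for a constant $D$.\footnote{The
formal definitions of \citet{ms23a} are the case $D=1$. Nothing below requires
all floats to have the same width.} The size of $V$ is polynomial in $n$.

\begin{definition}
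A \emph{layer} with $k$ heads consists of float-valued similarity functions
$s_1,\dots,s_k$ on $V\times V$ and an activation function $f:V^{k+1}\to V$. It
maps $\h_1,\dots,\h_n\in V$ to $\h'_1,\dots,\h'_n\in V$ by
\[
Z_{ir}=\bigoplus_{j=1}^n s_r(\h_i,\h_j),\qquad
\ba_{ir}=\bigoplus_{j=1}^n\frac{s_r(\h_i,\h_j)}{Z_{ir}}\cdot\h_j,\qquad
\h'_i=f(\ba_{i1},\dots,\ba_{ik},\h_i).
\]
The scaling map $(x,z,\bv)\mapsto(x/z)\cdot\bv$ takes values in $V$, with any
fixed convention when $z=0$. Vectors are summed coordinatewise.
\end{definition}

\begin{definition}
A \emph{depth-$d$ transformer} over a finite alphabet $\Sigma$ embeds
$w\in\Sigma^n$ as $\h^0_i=\phi(w_i,i)\in V$ and applies $d$ layers to obtain
$\h^d_1,\dots,\h^d_n$. Both $d$ and $k$ are constants. The transformer is
\emph{log-precision} if $\phi$, the scaling map, and every $s_r$ and $f$ are
computable in $O(\log n)$ space.
\end{definition}

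A circuit \emph{simulates} the transformer if it maps $w$, written in a
fixed-length binary code for $\Sigma$, to the bits of $\h^d_1,\dots,\h^d_n$.

\section{Simulation by Non-Uniform Threshold Circuits}
\label{sec:nonuniform}

We first show how to read the sign of a sum of long integers from small
residues. Fix $N\ge1$ and let $M=3N+1$. Say that an integer \emph{looks negative}
if it is congruent modulo $M$ to one of $-N,\dots,-1$, and \emph{looks
nonnegative} if it is congruent to one of $0,\dots,N$.

\begin{lemma}[Sign test; cf.\ \citealp{hofmeister96}]\label{lem:sign}
Let $W_1,\dots,W_N$ be integers with $|W_j|\le2^T$, and let
$S_t=\sum_j\floor{W_j/2^t}$ for $0\le t\le T$. Then $\sum_jW_j\ge0$ if and only if
there is a \emph{witness}: an index $t$ such that $S_t$ looks nonnegative and
$S_{t+1},\dots,S_T$ all look negative.
\end{lemma}

\begin{proof}
We have $S_0=\sum_jW_j$ and $|S_T|\le N$. Since
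$\floor{W/2^t}-2\floor{W/2^{t+1}}\in\{0,1\}$ for every integer $W$,
\begin{equation}\label{eq:double}
2S_{t+1}\le S_t\le2S_{t+1}+N.
\end{equation}
Suppose $S_0\ge0$. By \eqref{eq:double} and induction on $t$, every $S_t$ is at
least $-N$. Take the largest $t$ with $S_t\ge0$. Then $S_{t+1},\dots,S_T$ lie in
$[-N,-1]$. Also $S_t\le N$, by \eqref{eq:double} if $t<T$ and directly if $t=T$.
So $t$ is a witness.

Conversely, let $t$ be a witness. The integers in $J=[-2N,N]$ are distinct modulo
$M$, and $S_T\in J$. If $t'>t$ and $S_{t'}\in J$, then $S_{t'}$ looks negative and
therefore lies in $[-N,-1]$, so \eqref{eq:double} gives $S_{t'-1}\in J$.
Descending from $T$, we get $S_t\in J$. As $S_t$ looks nonnegative, $S_t\ge0$.
Finally, \eqref{eq:double} gives $S_0\ge2^tS_t\ge0$.
\end{proof}

Next we reduce a layer to sign tests. A \emph{guess} $\gamma$ consists of a
\emph{query} $\bu\in V$ and bins $B_{r0},B_{r1},\dots,B_{rD}$ for each head $r$.
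It proposes the normalizers $z_r=\round(B_{r0})$, the head values
$\ba_r=(\round(B_{r1}),\dots,\round(B_{rD}))$, and the \emph{output}
$f(\ba_1,\dots,\ba_k,\bu)$. The guess is \emph{correct} for $\h_1,\dots,\h_n$ if,
for each head $r$ and each coordinate $1\le b\le D$,
\begin{equation}\label{eq:correct}
\sum_{j=1}^n\intg\bigl(s_r(\bu,\h_j)\bigr)\in B_{r0}
\qquad\text{and}\qquad
\sum_{j=1}^n\intg\Bigl(\Bigl[\frac{s_r(\bu,\h_j)}{z_r}\cdot\h_j\Bigr]_b\Bigr)
\in B_{rb}.
\end{equation}

\begin{lemma}\label{lem:guess}
Exactly one guess with query $\h_i$ is correct, and its output is $\h'_i$.
\end{lemma}

\begin{proof}
Each sum lies in exactly one bin. The first condition in \eqref{eq:correct}
therefore determines $B_{r0}$ and makes $z_r=Z_{ir}$. The second then determines
$B_{r1},\dots,B_{rD}$ and makes $\ba_r=\ba_{ir}$.
\end{proof}

Once $\gamma$ is fixed, the $j$-th term of each sum in \eqref{eq:correct} depends
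on $\h_j$ alone. By \eqref{eq:bin}, a sum $S$ lies in $B(\sigma,m,e)$ exactly when
$\sigma S-m2^e\ge0$ and $-\sigma S+(m+1)2^e-1\ge0$. So $\gamma$ is correct exactly
when $2k(D+1)$ inequalities hold, each of the form
\begin{equation}\label{eq:ineq}
I:\qquad W(\h_1)+\dots+W(\h_n)+W'+W''\ge0,
\end{equation}
where the function $W:V\to\mathbb Z$ and the integers $W',W''$ are determined by
$\gamma$. Every term has magnitude at most $2^T$ for $T=n+3E+p$, which is
polynomial in $n$. We apply Lemma~\ref{lem:sign} with this $T$ and with $N=n+2$.

\begin{theorem}[Non-uniform]\label{thm:nonuniform}
Every depth-$d$ transformer with precision $O(\log n)$ is simulated by threshold
circuits of polynomial size and depth at most $3d+3$. No space bound on its
component functions is needed.
\end{theorem}

\begin{proof}
For each $\ell$, $i$, and $\bv\in V$, we build a \emph{state gate}
$x^\ell_{i,\bv}$ that is $1$ exactly when $\h^\ell_i=\bv$. For $\ell=0$, a level
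of NOT gates and a level of AND gates test whether $w_i=\tau$ for each
$\tau\in\Sigma$. Then $x^0_{i,\bv}$ is the OR of these tests over all $\tau$ with
$\phi(\tau,i)=\bv$. This takes depth $3$. Given the state gates for $\ell$, three
more levels produce those for $\ell+1$.

\medskip\noindent\underline{Count.}
Write $\rho_t(W)=\floor{W/2^t}\bmod M\in\{0,\dots,M-1\}$. For each inequality $I$
of each guess, and each $0\le t\le T$, let
\[
R_{I,t}=\rho_t(W')+\rho_t(W'')+
\sum_{j=1}^n\sum_{\bv\in V}\rho_t(W(\bv))\,x^\ell_{j,\bv}.
\]
Exactly one state gate is on at each position. Hence $0\le R_{I,t}<NM$, and
$R_{I,t}$ is congruent modulo $M$ to the sum $S_t$ that Lemma~\ref{lem:sign}
associates with \eqref{eq:ineq}. For each $0\le y<NM$, create the two gates
$[R_{I,t}<y]$ and $[R_{I,t}>y]$. Each is a threshold gate with $\rho_t(W(\bv))$
wires from $x^\ell_{j,\bv}$ and the constant terms absorbed into its threshold.

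\medskip\noindent\underline{Check.}
A \emph{certificate} is a guess, with query $\bu$ say, together with a proposed
witness $t_I\in\{0,\dots,T\}$ for each of its inequalities $I$. For these $I$ and
for $0\le y<NM$, call $(I,t,y)$ \emph{forbidden} if $t=t_I$ and $y$ does not look
nonnegative, or if $t_I<t\le T$ and $y$ does not look negative. Let $F$ be the
number of forbidden triples.

For each position $i$ and each certificate, create a gate that reads
$x^\ell_{i,\bu}$ and the pair $[R_{I,t}<y]$, $[R_{I,t}>y]$ for every forbidden
triple. It fires if at least $F+1$ of these inputs are on. A pair contributes $1$
if $R_{I,t}\ne y$ and $0$ otherwise. So the gate fires exactly when
$\h^\ell_i=\bu$ and every $t_I$ is a witness.

\medskip\noindent\underline{Collect.}
Let $x^{\ell+1}_{i,\bv}$ be the OR of the check gates at position $i$ whose guess
has output $\bv$. By Lemma~\ref{lem:sign}, it is on exactly when some correct
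guess has query $\h^\ell_i$ and output $\bv$. By Lemma~\ref{lem:guess}, this means
$\h^{\ell+1}_i=\bv$.

\medskip
At the top level we output bits instead of states. A given bit of $\h^d_i$ is the
OR of all gates that would feed some $x^d_{i,\bv}$ with that bit of $\bv$ set. The
depth is thus $3d+3$. Each gate is named by its level and a constant number of
positions, vectors, bins, and polynomially bounded integers, which take
$O(\log n)$ bits in total. Fewer than $M$ wires join any two gates, so the size is
polynomial.
\end{proof}

\section{Simulation by \emph{Uniform} Threshold Circuits}
\label{sec:uniform}

It remains to print the circuit just described.

\begin{theorem}[Uniform, main result]\label{thm:uniform}
Every log-precision transformer of depth $d$ is simulated by a logspace-uniform
family of threshold circuits of polynomial size and depth at most $3d+3$.
\end{theorem}

\begin{proof}
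\underline{Algorithm.}
Write the gate names from Theorem~\ref{thm:nonuniform} as strings of one length
$\lambda=O(\log n)$, level first, so that numerical order is topological. Print
the input nodes, and then one gate for each $\alpha\in\{0,1\}^\lambda$ in order.
If $\alpha$ does not name an internal gate, print an unused copy of the first
input. The position of gate $\alpha$ is then $\alpha$ plus the number of inputs.
Print the output gates last. To print a gate, loop over all earlier nodes once to
find its fan-in, and once more to print a pointer for each wire.

\medskip\noindent\underline{Log Space.}
The loops use a constant number of $O(\log n)$-bit counters. From the names
alone, we must compute each gate's direction and threshold and the number of
wires between two gates. Besides arithmetic on $O(\log n)$-bit numbers, this
takes three things.

First, we evaluate $\phi$, $s_r$, $f$, and the scaling map on short arguments,
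which takes $O(\log n)$ space by assumption. Second, we count forbidden triples,
which is one more loop. Third, we compute $\rho_t$ of a term of \eqref{eq:ineq}.
Every such term has the form $m2^e$, where $m$ and $e\ge0$ have $O(\log n)$ bits
and are obtained from the guess and the evaluations above. If $e\ge t$, double
$m$ modulo $M$ a total of $e-t$ times. Otherwise, halve $m$ a total of $t-e$
times, rounding down. In either case, reduce the result modulo $M$. No long
integer is ever stored.
\end{proof}

Whatever the value of $d_\oplus$, we have $3d+3\le3+(9+2d_\oplus)d$. So
Theorem~\ref{thm:uniform} implies Theorem~2 of \citet{ms23a}, including its depth
bound.

\begin{corollary}[Uniform, main result]
The function computed by a log-precision transformer is in logspace-uniform
$\TC^0$.
\end{corollary}

\section{Conclusion}

The uniform $\TC^0$ bound for log-precision transformers follows from two facts.
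A layer has only polynomially many possible outcomes at each position, and each
outcome can be checked by counting modulo a small number. The arithmetic of the
transformer is needed only to lay out the wires, and the circuit itself uses
three levels of gates per layer.

\appendix

\section{Agreement with the Original Float Addition}
\label{app:floats}

Our $\intg$ is the map $g_p$ in Appendix~A of \citet{ms23a}, and our $E$ is their
$I^{\max}_{p/2}$. Their rounding map $f_p$ shifts $z$ right by
$\max\{0,\mathrm{sizeof}(z)-p/2\}$ bits, where $\mathrm{sizeof}(z)$ is the bit
length of $|z|$ plus one for the sign. For $z\in B(\sigma,m,e)$ this shift equals
$e$, so the mantissa is $\sigma m$ and the exponent is $e-E$. Overflow occurs when
$e-E>E$, which depends only on the bin. Hence $f_p=\round$.

Here we read the shift as acting on the magnitude of $z$. If negative numbers are
instead shifted toward $-\infty$, split each negative bin into the point $-m2^e$
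and the rest. Rounding is constant on both parts, and membership in each is again
two inequalities of the form \eqref{eq:ineq}, so the proofs are unchanged.

\end{document}
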